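\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Rigidity of polyhedra with vertices in convex position]
{A short proof of the infinitesimal rigidity of codecomposable polyhedra
with vertices in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\subset\R^3$ be a weakly convex, decomposable and weakly codecomposable
polyhedron. Izmestiev and Schlenker showed that $P$ is infinitesimally rigid.
We give a proof that uses only vector algebra and a dimension count.

The Maxwell stress of a generic projection defines a quadratic form, and this
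form is a signed sum of squares, one for each tetrahedron. The theorem follows
by counting the positive squares. In an appendix, the same count gives the
signature of the Hessian of the Hilbert-Einstein function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rigidity and convexity.}

By Cauchy's theorem \cite{cauchy}, a convex polyhedron is determined up to
congruence by its faces and the way they are glued. The corresponding
first-order statement is due to Dehn \cite{dehn}.

\begin{thm}[Dehn 1916]\label{thm:dehn}
A convex polyhedron has no non-trivial infinitesimal flex.
\end{thm}

It is not enough to assume that the vertices are in convex position, as
Jessen's icosahedron \cite{jessen} shows. Izmestiev and Schlenker \cite{IS}
found that this does suffice when the polyhedron and its complement can be cut
into tetrahedra with no extra vertices. The purpose of this paper is to give an
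elementary proof of their theorem.

\subsection{Main result.}

A \emph{polyhedron} is a compact body in $\R^3$ with connected interior whose
boundary is a closed polyhedral surface. The genus is arbitrary, and the faces
need not be triangles.

\begin{defi}\label{dfn:hyp}
A polyhedron $P$ is
\begin{itemize}
\item \emph{weakly convex} if each of its vertices is a vertex of its convex
hull;
\item \emph{decomposable} if it has a triangulation that uses only its own
vertices;
\item \emph{weakly codecomposable} if there is a convex polyhedron
$Q\supset P$, having all vertices of $P$ among its vertices, such that the
closure of $Q\setminus P$ has a triangulation that uses only vertices of $Q$.
\end{itemize}
\end{defi}

\begin{thm}[{Izmestiev--Schlenker \cite[Theorem 1.7]{IS}}]\label{thm:main}
A polyhedron that is weakly convex, decomposable and weakly codecomposable is
infinitesimally rigid.
\end{thm}

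The only rigidity statement that we take for granted is the rigidity of a
triangle. In particular Theorem~\ref{thm:dehn} is not used, and is recovered as
the case $P=Q$. We do not need the two triangulations in
Definition~\ref{dfn:hyp} to match along the faces of $P$. The conjecture that
codecomposability can be dropped (see \cite{IS,kevo}) is not settled here.

\subsection{Earlier results.}

The problem was posed by Schlenker \cite{rcnp}, and special cases were solved
in \cite{rcnp,CS,star}. The only previous proof of Theorem~\ref{thm:main} known
to us is the original one, which is also surveyed in \cite{survey}. It finds
the signature of the Hessian of the Hilbert-Einstein function for all
triangulations of $Q$, including those with extra vertices. To do so it
connects any two triangulations by the Morelli--W{\l}odarczyk theorem, controls
the rank by Dehn's theorem, and follows the signature through four kinds of
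moves. The initial case is taken from \cite{star}, and rests on the theory of
convex caps \cite{caps} and on the projective invariance of rigidity. None of
these steps is needed below.

The work closest to ours is Schlenker's paper \cite{star} on polyhedra that are
star-shaped with respect to a vertex. After that vertex is sent to infinity,
the matrix studied there is essentially the form $E_P$ defined below.
Izmestiev \cite{caps} computed this matrix for convex caps, related its kernel
to flexes, and showed that it is definite. Schlenker showed that removing a
tetrahedron with quadrilateral projection adds a positive semidefinite matrix
of rank one. Lemmas \ref{lem:flex}, \ref{lem:add}, \ref{lem:tet} and
\ref{lem:pos} extend these facts and have direct proofs. What we add is to
project along a generic direction, to allow the tetrahedra with triangular
projection, which contribute with the opposite sign, and to observe that there
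are too few of them to do any harm (Lemma~\ref{lem:count}).

Some other ingredients are classical. The weights \eqref{eq:w} are Maxwell's
stress of a projected polyhedron \cite{maxwell}, and their signs in the convex
case are well known. So is the stress on four points of the plane that appears
in Lemma~\ref{lem:tet}; see for instance \cite{RSS}. The idea of attaching one
signed square to each simplex and counting signs along a generic direction was
suggested by the localization formula for piecewise polynomials \cite{brion},
and by the analogy with intersection forms of semismall maps \cite{dCM}. No
result of these papers is used.

\subsection{Definitions.}

Let $S$ be a triangulation of $\partial P$ whose vertices are the vertices
$p_i$ of $P$. An \emph{infinitesimal flex} of $P$ is a family of vectors $q_i$
with $\langle p_i-p_j,q_i-q_j\rangle=0$ for all edges $p_ip_j$ of $S$. The
polyhedron is \emph{infinitesimally rigid} if every flex is \emph{trivial},
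that is, the restriction of an infinitesimal motion $x\mapsto r\times x+b$. The
choice of $S$ will play no role.

Until the appendix, $P$ is as in Theorem~\ref{thm:main}, $Q$ is as in
Definition~\ref{dfn:hyp}, and $V$ is the vertex set of $Q$. No three points of
$V$ are collinear. We write $T_P$ for the set of tetrahedra in the
triangulation of $P$, and $T$ for the set of tetrahedra in both triangulations.
The tetrahedra of $T$ have disjoint interiors and their union is $Q$.

A vector $v$ is \emph{generic} if it is not parallel to any plane spanned by
three points of $V$. Fix such a vector. For $f\in\R^V$ and $\sigma\in T$, let
$D_\sigma f$ be the derivative along $v$ of the affine function that agrees
with $f$ at the vertices of $\sigma$. This defines a linear map
$D\colon\R^V\to\R^T$.

\subsection{The Maxwell form.}

\begin{defi}
Let $K$ be a polyhedron with vertices in $V$. If $p_ip_j$ is an edge of $K$
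with length $\ell$ and interior dihedral angle $\theta$, and $\nu,\nu'$ are the
outer unit normals of the two adjacent faces, put
\begin{equation}\label{eq:w}
w_{ij}(K)=\frac{\sin\theta}{\ell\,\langle\nu,v\rangle\langle\nu',v\rangle}~.
\end{equation}
For all other pairs put $w_{ij}(K)=0$. The \emph{Maxwell form} of $K$ is the
bilinear form on $\R^V$ given by
$$
E_K(f,g)=\sum_{i<j}w_{ij}(K)\,(f_i-f_j)(g_i-g_j)~.
$$
\end{defi}

Formula \eqref{eq:w} also holds for a diagonal of a face, where $\theta=\pi$.
The following lemma relates $E_P$ to rigidity.

\begin{lemma}\label{lem:flex}
Let $q$ be an infinitesimal flex of $P$, and let $f\in\R^V$ satisfy
$f_i=\langle q_i,v\rangle$ at the vertices of $P$. Then $E_P(f,g)=0$ for all
$g\in\R^V$.
\end{lemma}

\begin{proof}
On each triangle $F$ of $S$ the flex agrees with a motion
$x\mapsto r_F\times x+b_F$. Let $N_F=\nu_F/\langle\nu_F,v\rangle$, where
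$\nu_F$ is the outer unit normal. Let $L$ and $R$ be the triangles to the left
and to the right of the edge from $p_i$ to $p_j$, as seen from outside. Then
$\nu_L\times\nu_R=\sin\theta\,(p_j-p_i)/\ell$, so that, with
$w_{ij}=w_{ij}(P)$,
$$
N_L-N_R=v\times(N_L\times N_R)=w_{ij}\,v\times(p_j-p_i)~.
$$
Both $r_L\times(p_j-p_i)$ and $r_R\times(p_j-p_i)$ equal $q_j-q_i$. Hence
$r_L-r_R$ is parallel to the edge, and so orthogonal to $N_R$. It follows that
$$
\langle r_L,N_L\rangle-\langle r_R,N_R\rangle
=\langle r_L,N_L-N_R\rangle
=-w_{ij}\,\langle v,r_L\times(p_j-p_i)\rangle
=w_{ij}(f_i-f_j)~.
$$
Sum over the edges of $S$ at $p_i$. Each triangle at $p_i$ occurs once as $L$
and once as $R$, so $\sum_jw_{ij}(f_i-f_j)=0$. This sum is the coefficient of
$g_i$ in $E_P(f,g)$.
\end{proof}

The main step is to describe the kernel of $E_P$.

\begin{thm}\label{thm:kernel}
If $E_P(f,g)=0$ for all $g\in\R^V$, then $D_\sigma f=0$ for all
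$\sigma\in T_P$.
\end{thm}

\subsection{From Theorem \ref{thm:kernel} to Theorem \ref{thm:main}.}

Let $q$ be an infinitesimal flex of $P$. At the vertices of $\sigma\in T_P$ it
agrees with a unique affine map $x\mapsto A_\sigma x+b_\sigma$.
Lemma~\ref{lem:flex} and Theorem~\ref{thm:kernel} give
$\langle A_\sigma v,v\rangle=0$. This holds for every generic $v$, and generic
vectors are dense, so $A_\sigma$ is skew-symmetric. Thus $q$ is an
infinitesimal motion on each tetrahedron of $T_P$. Two motions that agree on a
triangle are equal. Since the interior of $P$ is connected, any two tetrahedra
of $T_P$ are joined by a chain in which neighbors share a triangle. Hence $q$
is trivial. \qed

\subsection{Proving Theorem \ref{thm:kernel}.}

Section~\ref{sec:squares} writes $E_P$ and $E_Q$ as signed sums of squares.
Section~\ref{sec:count} shows that $E_Q$ is positive definite on a subspace
whose dimension is at least the number of positive squares, and deduces the
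theorem. The appendix is not needed for the proof.

\section{The Maxwell form as a signed sum of squares}\label{sec:squares}

\subsection{Cutting a polyhedron into tetrahedra.}

\begin{lemma}\label{lem:add}
We have $E_P=\sum_{\sigma\in T_P}E_\sigma$ and
$E_Q=\sum_{\sigma\in T}E_\sigma$.
\end{lemma}

\begin{proof}
Let $K$ be $P$ or $Q$. We show that $w_{ij}(K)=\sum_\sigma w_{ij}(\sigma)$ for
each pair $p_i,p_j\in V$, where $\sigma$ runs over the tetrahedra of $K$.
Choose a point $x$ of the open segment $p_ip_j$ such that every plane through
$x$ spanned by points of $V$ contains the whole segment. If $x\notin K$, or if
$x$ is interior to a tetrahedron, then all the weights in question are zero. We
exclude these cases.

Let $v^\perp$ be the component of $v$ orthogonal to $p_ip_j$, let
$\rho=|v^\perp|$, and let $\varphi$ be the polar angle around $p_ip_j$,
measured from $v^\perp$. Near $x$, each tetrahedron $\sigma$ containing $x$ is
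a wedge $\alpha\le\varphi\le\beta$. As no three points of $V$ are collinear,
either $p_ip_j$ is an edge of $\sigma$ or $\beta-\alpha=\pi$. The outer normals
of the wedge have scalar products $\rho\sin\alpha$ and $-\rho\sin\beta$ with
$v$. So in both cases, with $\ell=|p_i-p_j|$,
\begin{equation}\label{eq:cot}
w_{ij}(\sigma)=-\frac{\sin(\beta-\alpha)}{\ell\rho^2\sin\alpha\sin\beta}
=\frac{\cot\beta-\cot\alpha}{\ell\rho^2}~.
\end{equation}
The sum over $\sigma$ telescopes. If $x$ is interior to $K$, the wedges make a
full turn and the sum is $0=w_{ij}(K)$. If $x\in\partial K$, they fill the
wedge of $K$ at $x$, and the sum is $w_{ij}(K)$ by \eqref{eq:cot} applied to
that wedge.
\end{proof}

\subsection{The form of one tetrahedron.}

Let $\sigma=p_1p_2p_3p_4$, and let $\mu_1,\dots,\mu_4$ be the derivatives along
$v$ of its barycentric coordinates. They are non-zero because $v$ is generic,
and they satisfy $\sum\mu_i=0$ and $\sum\mu_if_i=D_\sigma f$.

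\begin{lemma}\label{lem:tet}
We have $E_\sigma(f,g)=c_\sigma\,D_\sigma f\,D_\sigma g$, where
$c_\sigma=-1/(6\vol(\sigma)\,\mu_1\mu_2\mu_3\mu_4)$.
\end{lemma}

\begin{proof}
Let $\nu_i$ be the outer unit normal of the face opposite $p_i$, and let $d_i$
be the altitude from $p_i$. Then $\langle\nu_i,v\rangle=-d_i\mu_i$. If the edge
$p_1p_2$ has length $\ell$ and dihedral angle $\theta$, then $p_3$ is at
distance $d_3/\sin\theta$ from the line $p_1p_2$, so
$6\vol(\sigma)=\ell d_3d_4/\sin\theta$. Therefore
$$
w_{12}(\sigma)=\frac{1}{6\vol(\sigma)\,\mu_3\mu_4}=-c_\sigma\,\mu_1\mu_2~,
$$
and similarly for the other edges. Finally, $\sum\mu_i=0$ implies
\[
-\sum_{i<j}\mu_i\mu_j(f_i-f_j)(g_i-g_j)
=\Big(\sum_i\mu_if_i\Big)\Big(\sum_i\mu_ig_i\Big)~.\qedhere
\]
\end{proof}

Define a bilinear form on $\R^T$ by
$B(a,a')=\sum_{\sigma\in T}c_\sigma a_\sigma a'_\sigma$. The two lemmas give
\begin{equation}\label{eq:B}
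E_Q(f,g)=B(Df,Dg)~,\qquad
E_P(f,g)=\sum_{\sigma\in T_P}c_\sigma\,D_\sigma f\,D_\sigma g~.
\end{equation}

\section{Counting the positive squares}\label{sec:count}

\subsection{Two consequences of convexity.}

Let $T_+$ be the set of $\sigma\in T$ with $c_\sigma>0$. Let $I$ be the set of
$p\in V$ such that the line $p+\R v$ meets the interior of $Q$. We identify
$\R^I$ with the space of functions on $V$ that vanish outside $I$.

\begin{lemma}\label{lem:count}
We have $|T_+|\le|I|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tet}, $c_\sigma>0$ if and only if three of the $\mu_i$, say
$\mu_2,\mu_3,\mu_4$, have the same sign $\varepsilon$. This means that
$p_1+t\varepsilon v$ is interior to $\sigma$ for small $t>0$. So each
$\sigma\in T_+$ determines a ray that starts at a point of $I$, has direction
$\pm v$, and immediately enters the interior of $\sigma$. Different tetrahedra
give different rays, since their interiors are disjoint. A point of $I$ lies on
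the boundary of the convex body $Q$, so only one of its two rays meets the
interior of $Q$.
\end{proof}

\begin{lemma}\label{lem:pos}
The form $E_Q$ is positive definite on $\R^I$.
\end{lemma}

\begin{proof}
If $p_i+tv$ is interior to $Q$, then $t\langle\nu,v\rangle<0$ for the outer
normal $\nu$ of every face of $Q$ through $p_i$. By \eqref{eq:w}, every edge of
$Q$ with an endpoint in $I$ therefore has positive weight. A function
$g\in\R^I$ vanishes at both ends of any other edge. Hence $E_Q(g,g)\ge0$, and
equality forces $g_i=g_j$ on every edge, so that $g$ is constant. The constant
is zero because $I\ne V$: a vertex maximizing a non-zero linear function that
vanishes on $v$ is not in $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}.}

Consider the map $\R^I\to\R^{T_+}$ that sends $g$ to
$(D_\sigma g)_{\sigma\in T_+}$. If $g$ is in its kernel, then $E_Q(g,g)\le0$ by
\eqref{eq:B}, and so $g=0$ by Lemma~\ref{lem:pos}. Thus the map is injective.
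By Lemma~\ref{lem:count} it is also surjective.

Let $f$ be as in the theorem. Define $a\in\R^T$ by $a_\sigma=D_\sigma f$ for
$\sigma\in T_P$ and $a_\sigma=0$ otherwise. Choose $g\in\R^I$ such that $Dg$
agrees with $a$ on $T_+$. By \eqref{eq:B} we have $B(a,a)=E_P(f,f)=0$ and
$B(a,Dg)=E_P(f,g)=0$. Consequently
$$
0\le E_Q(g,g)=B(a-Dg,\,a-Dg)
=\sum_{\sigma\notin T_+}c_\sigma\,(a_\sigma-D_\sigma g)^2\le0~.
$$
All coefficients in the last sum are negative, so $a=Dg$. Lemma~\ref{lem:pos}
gives $g=0$, and hence $a=0$. This proves Theorem~\ref{thm:kernel} and
completes the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{The Hessian of the Hilbert-Einstein function}

The proof above bypasses the signature theorem of \cite{IS}. Since that theorem
is useful in itself, we show that it also follows from the sum of squares.

From now on $T$ is any triangulation of a convex polyhedron $Q$, and $V$ is the
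vertex set of $T$. Vary the lengths $\ell_e$ of the interior edges, keeping the
boundary lengths fixed, and let $\omega_e$ be the sum of the dihedral angles
around the interior edge $e$. The matrix
$M_T=(\partial\omega_e/\partial\ell_{e'})$, taken at the original lengths, is
minus the Hessian of the Hilbert-Einstein function \cite{IS}.

\begin{thm}[{Izmestiev--Schlenker \cite[Theorem 1.17]{IS}}]\label{thm:sign}
Suppose that $m$ vertices of $T$ are interior to $Q$ and $k$ are interior to
faces of $Q$. Then $M_T$ has corank $3m+k$ and exactly $m$ negative
eigenvalues. In particular, it is positive definite if $m=k=0$.
\end{thm}

Choose a generic $v$, and define $I$, $D$ and $B$ as before. A variation
$\dot\ell$ of the interior lengths is extended by zero to the boundary edges.
For each tetrahedron $\sigma$, let $h_\sigma$ be the symmetric bilinear form
with $h_\sigma(p_i-p_j,p_i-p_j)=\ell_{ij}\dot\ell_{ij}$ for the six edges of
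$\sigma$. The forms of two neighbors agree on vectors parallel to their common
triangle. Define $H\dot\ell\in\R^T$ by $(H\dot\ell)_\sigma=h_\sigma(v,v)$.

For an interior edge $e$ and $a\in\R^T$, put
$$
C_e(a)=\ell_e\sum_{\sigma\supset e}w_e(\sigma)\,a_\sigma~.
$$
Around $e$ we use the notation of \eqref{eq:cot}. Let $u_\varphi$ be the unit
vector orthogonal to $e$ with polar angle $\varphi$. The vector
$\tau_\varphi=u_{\pi/2}+\rho^{-1}\cot\varphi\;v$ is parallel to the plane
spanned by $e$ and $u_\varphi$, and by \eqref{eq:cot}
\begin{equation}\label{eq:tau}
\tau_\beta-\tau_\alpha=\rho\,\ell_e\,w_e(\sigma)\,v~.
\end{equation}

\begin{lemma}\label{lem:imD}
The kernel of $D$ has dimension $3$. Its image consists of those $a$ for which
$C_e(a)=0$ at all interior edges $e$.
\end{lemma}

\begin{proof}
A solution of $Dg=a$ is a family of affine functions $g_\sigma$, with
derivatives $a_\sigma$ along $v$, that agree on common triangles. Since $v$ is
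transverse to the triangles, each $g_\sigma$ has a unique such continuation to
each neighbor. Continuing once around $e$ preserves the values on $e$ and the
derivative along $v$. By \eqref{eq:tau}, it changes the derivative along the
initial vector $\tau_\alpha$ by $\rho\,C_e(a)$. So the continuation closes up
if and only if $C_e(a)=0$. As $Q$ is a ball, the loops around interior edges
generate all loops of the dual graph, which proves the second claim. For $a=0$
the solutions are the affine functions that are constant along $v$.
\end{proof}

\begin{lemma}\label{lem:angle}
The first variation of $\omega_e$ is $\dot\omega_e=-C_e(H\dot\ell)$.
\end{lemma}

\begin{proof}
Regard $h_\sigma$ as a symmetric operator. The map $\mathrm{id}+th_\sigma$
changes the edge lengths of $\sigma$ at the rates $\dot\ell$. The images of
$u_\alpha$ and $u_\beta$ are orthogonal to the image of $e$ up to $O(t)$, so
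the angle between them is the new dihedral angle up to $O(t^2)$. The polar
angle of $u_\varphi$ changes at the rate
$$
h_\sigma(u_\varphi,u_{\varphi+\pi/2})
=\cot\varphi\;h_\sigma(u_\varphi,u_\varphi)-\cot\varphi\;h_\sigma(u_0,u_0)
-h_\sigma(u_0,u_{\pi/2})~.
$$
Subtract the value at $\alpha$ from the value at $\beta$ and sum over
$\sigma\supset e$. The first term telescopes and the third cancels, so
\eqref{eq:cot} gives
$$
\dot\omega_e=-\ell_e\sum_{\sigma\supset e}w_e(\sigma)\,
h_\sigma(v^\perp,v^\perp)~.
$$
The vector $z=v-v^\perp$ is parallel to $e$, and
$h_\sigma(v^\perp,v^\perp)=h_\sigma(v,v)-2h_\sigma(z,v)+h_\sigma(z,z)$. The
contribution of $h_\sigma(z,v)$ telescopes to zero by \eqref{eq:tau}. That of
$h_\sigma(z,z)$ vanishes because this number does not depend on $\sigma$ and
$\sum_\sigma w_e(\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Write $h_\sigma$ as a sum of products of linear functions. Then
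Lemma~\ref{lem:tet} gives
$c_\sigma h_\sigma(v,v)=\sum_{e\subset\sigma}w_e(\sigma)\ell_e\dot\ell_e$, and
hence $B(H\dot\ell,a)=\sum_e\dot\ell_e\,C_e(a)$. Let $X=\im D$, and let
$X^\perp$ be its orthogonal complement for the non-degenerate form $B$. Lemmas
\ref{lem:imD} and \ref{lem:angle} now say that
\begin{equation}\label{eq:M}
\im H=X^\perp~,\qquad M_T(\dot\ell,\dot\ell')=-B(H\dot\ell,H\dot\ell')~.
\end{equation}

Put $E(f,g)=B(Df,Dg)$ and $r=\dim(X\cap X^\perp)=\dim\ker E-3$. Writing $\ind$
for the number of positive eigenvalues, we have
\begin{equation}\label{eq:ind}
\ind B=\ind E+\ind B|_{X^\perp}+r~.
\end{equation}
Indeed, after splitting off complements of $X\cap X^\perp$ in $X$ and in
$X^\perp$, one is left with a non-degenerate space of dimension $2r$ that
contains a totally isotropic subspace of dimension $r$.

Let $V_1$ be the set of vertices of $T$ on the closed edges of $Q$, and let
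$s=|V_1\cap I|$. A ray that starts at a vertex in direction $\pm v$ and meets
the interior of $Q$ immediately enters the interior of exactly one tetrahedron.
So the proof of Lemma~\ref{lem:count} gives a bijection between these rays and
$T_+$, and
$$
\ind B=s+k+2m~.
$$
Summing \eqref{eq:cot} around each edge of $T$ shows that $E$ is the Maxwell
form of $Q$ with its edges subdivided by $V_1$. It is therefore the pull-back
of a form $E_1$ on $\R^{V_1}$ that depends only on $Q$, $V_1$ and $v$. The
proof of Lemma~\ref{lem:pos} gives $\ind E_1\ge s$.

There is a triangulation of $Q$ with vertex set $V_1$: cone from a vertex of
$Q$, and then subdivide at the remaining points of $V_1$. For this
triangulation $\ind B=s$, so \eqref{eq:ind} forces $\ind E_1=s$ and
$\dim\ker E_1=3$. Returning to $T$, where $|V\setminus V_1|=m+k$, we get
$\ind E=s$ and $r=m+k$. Then \eqref{eq:ind} gives $\ind B|_{X^\perp}=m$. By
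\eqref{eq:M}, the matrix $M_T$ has $m$ negative eigenvalues, and its rank is
$$
\dim X^\perp-r=|T|-(|V|-3)-(m+k)~,
$$
where $|T|$ is the number of tetrahedra. If $T$ has $n$ interior edges, Euler's
formulas for $Q$ and $\partial Q$ give $|T|=n+|V|-2m-3$. The rank is thus
$n-3m-k$.
\end{proof}

\end{document}
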